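\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{definition}[df]{Definition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{conjecture}[df]{Conjecture}
\newtheorem{remark}[df]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\lambda_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}

\title{Non-uniqueness of the slowly oscillating periodic solutions of the Mackey--Glass equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It has been conjectured that the Mackey--Glass equation
\[ x'(t)=-x(t)+\frac{b\,x(t-\tau)}{1+x(t-\tau)^n} \]
can have more than one slowly oscillating periodic solution (SOPS). We prove this, and we show that the number of SOPS is unbounded. For every large $n$ there is an open set of parameters $(b,\tau)$ with at least $c\,n^{2/3}$ SOPS, and another one on which two exponentially stable SOPS coexist. Moreover, a single branch of SOPS can have arbitrarily many folds. This answers a question of Liz and R\"ost. The proofs do not use a computer.
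\end{abstract}

\section{Introduction} \label{sec:intro}

In 1977, Mackey and Glass \cite{MG} proposed the equation
\begin{equation} \label{eq:mg}
x'(t)=-x(t)+\frac{b\,x(t-\tau)}{1+x(t-\tau)^n}, \qquad b>1,\ \tau>0,\ n>2,
\end{equation}
as a model for the production of blood cells. We have chosen the unit of time so that the decay rate is $1$. The equation has one positive equilibrium, $K=(b-1)^{1/n}$, and we study the simplest oscillations around it.

\begin{definition} \label{def:sops}
{\em A positive periodic solution $x$ of (\ref{eq:mg}) with minimal period $P$ is a {\em slowly oscillating periodic solution} (SOPS) if, after a translation of time, there is $q\in(\tau,P-\tau)$ such that $x>K$ on $(0,q)$ and $x<K$ on $(q,P)$.}
\end{definition}

For Wright's equation $y'(t)=-\alpha y(t-1)[1+y(t)]$, the experiments of Jones \cite{Jones} suggested in 1962 that there is only one such solution. Xie \cite{Xie} proved this for large $\alpha$. Lessard \cite{Lessard} reduced the remaining problem to the absence of folds and of isolas, and excluded folds on a part of the principal branch. This program was completed, with computer assistance, in \cite{JLM,BJ,Jaq}.

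The feedback in (\ref{eq:mg}) is not monotone. It does have a single critical point and negative Schwarzian derivative, and by Singer's theorem \cite{Singer} such a map has at most one attracting cycle. This led Liz and R\"ost \cite[Section 5]{LR} to ask whether two slowly oscillating periodic solutions can coexist in a delay equation with such a feedback. For (\ref{eq:mg}) itself, the question is recorded as an open conjecture at the end of \cite{Lessard}.

\begin{conjecture} \label{conj}
For some values of the parameters, (\ref{eq:mg}) has more than one SOPS.
\end{conjecture}

Let us recall what is known. Several SOPS, and even infinitely many, occur for feedback functions that are constructed for the purpose \cite{Nussbaum,Vas}. For (\ref{eq:mg}), folds and bistability have been observed numerically \cite{DH}. Szczelina and Zgliczy\'nski \cite{SZ} validated three periodic solutions at the classical parameter values, and H\'enot, Lessard and Mireles James \cite{HLM} recently gave a computer-assisted proof of chaos. These results produce periodic points of iterates of a return map, while Definition~\ref{def:sops} allows only one excursion above $K$ in each period. To our knowledge they do not settle Conjecture~\ref{conj}. The work closest to ours is that of Krisztin \cite{Krisztin} and of Bartha, Krisztin and V\'igh \cite{BKV}. They fix $b$ and $\tau$, let $n\to\infty$, and obtain one stable periodic orbit from a limiting equation with discontinuous feedback. In \cite{Krisztin}, $b$ is close to $1$ and the period is long.

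In this paper we let $b\to1$, $\tau\to\infty$ and $n\to\infty$ together. Put $\eps=b-1$ and
\begin{equation} \label{eq:L}
L=\frac{8\pi^2}{\eps^2}\left(\frac{\log(1/\eps)}{n\eps}\right)^{2\pi^2/(\eps\tau^2)}.
\end{equation}
We call the parameters {\em admissible} if
\begin{equation} \label{eq:adm}
4\le\eps\tau^2\le10,\qquad 3\le\frac{n\eps}{\tau}\le5,\qquad \eps L\le10^{-5}.
\end{equation}
Under the first two conditions,
\begin{equation} \label{eq:Lpower}
L=\tau^{\,4-2\pi^2/(\eps\tau^2)+o(1)}\qquad\text{as }\tau\to\infty .
\end{equation}

\begin{theorem} \label{thm:many}
For all admissible parameters with $\tau$ sufficiently large, (\ref{eq:mg}) has at least $L/2-2$ SOPS with pairwise different periods. In particular, there is $c>0$ such that, for every sufficiently large $n$, the equation has at least $c\,n^{2/3}$ SOPS for all $(b,\tau)$ in a nonempty open set.
\end{theorem}

\begin{theorem} \label{thm:stable}
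For every sufficiently large $n$ there is a nonempty open set of parameters $(b,\tau)$ for which (\ref{eq:mg}) has three SOPS with different periods, two of which are orbitally exponentially stable.
\end{theorem}

\begin{theorem} \label{thm:folds}
Fix $\kappa\in(\pi^2/2,\pi^2)$, let $\tau$ be sufficiently large and let $b=1+\kappa/\tau^2$. Then (\ref{eq:mg}) has a $C^1$ branch $P\mapsto(n(P),x_P)$ of SOPS, parametrized by the period, along which $n'(P)$ changes sign at least $\tau^2/(3\kappa)$ times.
\end{theorem}

Thus Conjecture~\ref{conj} holds, no bound on the number of SOPS is possible, and Singer's theorem does not carry over to slow oscillations. Liz and R\"ost call a periodic solution slowly oscillating as soon as its consecutive crossings of $K$ are more than $\tau$ apart. The proof of Theorem~\ref{thm:many} gives infinitely many periodic solutions of this wider kind whenever $L\ge8$.

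Let us describe the mechanism. Shortly after the solution rises through $K$, the production term shuts off. One delay later the solution collapses almost to zero, and on its way down it switches production on again for a short time. The resulting pulse is the seed of a long, essentially linear recovery, whose duration is determined by the size of the pulse. During the recovery the pulse spreads out, but a faint ripple survives, with period close to $\tau$. The ripple changes the slope of the solution at the next crossing of $K$, and this slope determines the size of the next pulse. To leading order, the phase of the ripple is therefore iterated by the map $\theta\mapsto\theta_0-L\sin\theta$, which has about $2L/\pi$ fixed points. In the limit used in \cite{BKV,Krisztin}, the pulse does not depend on the slope and this effect is absent. A small oscillating mode that modulates a long passage time is the classical mechanism of Shilnikov \cite{Shilnikov}, and the resulting succession of folds is familiar from \cite{GS}. Here, however, there is no homoclinic orbit.

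The paper is organized as follows. In Section~\ref{sec:setup} we rescale the equation and study its linearization at zero. In Section~\ref{sec:fpe} we write the search for SOPS as a fixed point problem and state the main estimates. Section~\ref{sec:cont} reduces this problem to one scalar equation for the period. The estimates and the theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:future} lists some open questions.

\section{Set up of the problem} \label{sec:setup}

The substitution $x=Ky$ turns (\ref{eq:mg}) into
\begin{equation} \label{eq:y}
y'(t)=-y(t)+f(y(t-\tau)),\qquad f(y)=\frac{by}{1+\eps y^n},
\end{equation}
with equilibrium $y=1$. In Sections~\ref{sec:setup} to~\ref{sec:proof} the parameters are admissible and $\tau$ is large. The letter $C$, and the constants in $O(\cdot)$, denote absolute constants. A quantity is {\em negligible} if it is $O(e^{-\tau/C})$. We write
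\[ \ell=\log(1/\eps)=2\log\tau+O(1). \]
Since $(n-1)\eps>1$, the only critical point of $f$ lies in $(0,1)$. Hence $f$ decreases on $[1,\infty)$, and $0\le f\le b$.

Let $X$ be the fundamental solution of $y'(t)=-y(t)+by(t-\tau)$, so that $X(t)=0$ for $t<0$ and $X(0)=1$. We use the following classical facts (see \cite[Chapters 4 and 12]{BC}). The roots of the characteristic equation $(1+\lambda)e^{\lambda\tau}=b$ are simple. They consist of one real root $\lo>0$ and of pairs $\lambda_k$, $\lambda_{-k}=\overline{\lambda_k}$ with $(2k-1)\pi<\tau\operatorname{Im}\lambda_k<2k\pi$ for $k\ge1$. For $t\ge3\tau$,
\begin{equation} \label{eq:series}
X(t)=\sum_{k\in\mathbb{Z}}d_ke^{\lambda_kt},\qquad d_k=\frac1{1+\tau(1+\lambda_k)} .
\end{equation}
By comparison, $0\le X(t)\le e^{\lo t}$. We define $\delta$, $\omega$ and $\varrho$ by
\[ \mu=\lambda_1-\lo=-\delta+i\omega,\qquad X(t)=d_0e^{\lo t}\bigl(1+\varrho(t)\bigr). \]

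\begin{lemma} \label{lem:linear}
We have $\lo\le\eps/\tau$ and, up to factors $1+O(1/\tau)$,
\[ \lo=\frac{\eps}{\tau},\qquad \omega=\frac{2\pi}{\tau},\qquad \delta=\frac{2\pi^2}{\tau^3}. \]
In particular $1.9\le\delta/\lo\le5$. Moreover,
\begin{enumerate}
\item[(a)] $X(t)\le Ce^{\lo t}\bigl(\tau^{-1}+(\tau/t)^{1/2}\bigr)$ for $t\ge3\tau$;
\item[(b)] for $t\ge\tau^3/2$ and $0\le j\le4$,
\[ \varrho^{(j)}(t)=2\re\bigl[(i\omega)^je^{\mu t}\bigr]+O\bigl(\tau^{-j}e^{-\delta t}(\tau^{-1}+e^{-\delta t})\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $\lo$ follow from $\lo\tau+\log(1+\lo)=\log b$. Put $p=1+\lo$ and $\mu_k=\lambda_k-\lo=-\delta_k+i\omega_k$ for $k\ge1$. Then $e^{-\mu_k\tau}=1+\mu_k/p$. Taking moduli, we get $\delta_k>0$ and
\[ e^{2\delta_k\tau}=(1-\delta_k/p)^2+\omega_k^2/p^2 . \]
The right side lies between $1-2\delta_k+\omega_k^2/p^2$ and $e^{2\delta_k}(1+\omega_k^2)$. Since $e^{2\delta_k(\tau+1)}\ge e^{2\delta_k\tau}+2\delta_k$, it follows that
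\begin{equation} \label{eq:deltak}
\frac{\log(1+\omega_k^2/p^2)}{2(\tau+1)}\le\delta_k\le\frac{\log(1+\omega_k^2)}{2(\tau-1)} .
\end{equation}
Thus $|\mu_k|\le Ck/\tau$. Taking arguments for $k=1$ gives $\omega\tau=2\pi+O(1/\tau)$, and then (\ref{eq:deltak}) gives the formula for $\delta$.

We have $|1+\lambda_k|=pe^{\delta_k\tau}\ge1$, so $|d_k|\le C/\tau$. Also $\omega_k/p\ge k/\tau$, so
\[ e^{-\delta_kt}\le(1+k^2/\tau^2)^{-t/(2\tau+2)}. \]
Summing over $k$ and using $\int_0^\infty(1+v^2)^{-s}dv\le Cs^{-1/2}$ for $s\ge1$, we obtain (a).

For $k\ge2$ we have $\omega_k\ge3\pi/\tau$, so $\delta_k\ge2.2\,\delta$ by (\ref{eq:deltak}). For $t\ge\tau^3/2$, Bernoulli's inequality gives
\[ e^{-(\delta_k-2\delta)t}\le e^{-\delta_kt/11}\le(1+k^2/\tau^2)^{-\tau^2/45}\le(1+k^2/135)^{-3}. \]
Hence $\sum_{k\ge2}|\mu_k|^je^{-\delta_kt}\le C\tau^{-j}e^{-2\delta t}$ for $j\le4$. Since $d_1/d_0$ and $\mu/(i\omega)$ are both $1+O(1/\tau)$, (b) follows from (\ref{eq:series}).
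\end{proof}

\section{Set up of the fixed point equation and functional analysis setting} \label{sec:fpe}

We describe a solution by its logarithmic slope near an upward crossing of $1$. Equip $C^1[-\tau/2,\tau/2]$ with the norm $\|\sigma\|=\sup|\sigma|+\tau\sup|\sigma'|$, and let
\[ \cB=\{\sigma:\|\sigma-1\|\le1/2\}. \]
To $\sigma\in\cB$ we associate the initial segment
\[ \phi_\sigma(s)=\exp\Bigl(\lo\int_0^s\sigma\Bigr),\qquad |s|\le\tau/2 . \]

It is convenient to treat the period as an independent unknown. For this we cut off the nonlinearity during the recovery. Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,-1/3]$ and to $0$ on $[-1/6,\infty)$, and put
\[ N(y)=\chi_0\Bigl(\frac{y-1}{\eps}\Bigr)\bigl(by-f(y)\bigr). \]
Then $0\le N(y)\le by$, and $by-N(y)=f(y)$ for $y\le1-\eps/3$. Since $n\eps\ge3\tau$, the functions $N$ and $n\partial_nN$, and their derivatives in $y$ of order at most $4$, are negligible uniformly in $y\ge0$.

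Let $y_\sigma$ be the function which equals $\phi_\sigma$ on $[-\tau/2,\tau/2]$, solves (\ref{eq:y}) on $[\tau/2,5\tau/2]$, and solves
\begin{equation} \label{eq:cut}
y'(t)=-y(t)+by(t-\tau)-N(y(t-\tau))
\end{equation}
for $t\ge5\tau/2$. It is positive. Let
\[ J=\bigl\{P:\ \tau/\ell\le e^{\lo P}\le10\tau/\ell\bigr\}, \]
and note that $\tau^3<P<\tau^4$ on $J$. For $P\in J$ and $\sigma\in\cB$ we define
\[ G(P,\sigma)=\log y_\sigma(P),\qquad S(P,\sigma)(s)=\frac{y_\sigma'(P+s)}{\lo\,y_\sigma(P+s)},\quad|s|\le\tau/2 . \]
By the method of steps, which gains one derivative at each step, $G$ and $S$ are $C^1$ functions of $(P,\sigma,n)$. The problem to be solved is
\begin{equation} \label{eq:fp}
S(P,\sigma)=\sigma,\qquad G(P,\sigma)=0 .
\end{equation}

The size of the ripple is measured by
\[ A=A(P)=\frac{2\omega}{\lo}e^{-\delta P}. \]
By Lemma~\ref{lem:linear} and (\ref{eq:L}),
\begin{equation} \label{eq:A}
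A(P)=\frac{\lo}{\omega}\,L\,\Bigl(\frac{n\eps}{\ell}e^{-\lo P}\Bigr)^{\delta/\lo}\bigl(1+O(\ell/\tau)\bigr).
\end{equation}
On $J$ the base of the power lies in $[0.3,5]$. Hence (\ref{eq:adm}) gives
\begin{equation} \label{eq:Abound}
A(P)\le1/100,\qquad(10\tau)^{-5}\le e^{-\delta P}\le\eps A(P)\qquad(P\in J).
\end{equation}

The next two results are proved in Sections~\ref{sec:collapse} and~\ref{sec:recovery}.

\begin{proposition} \label{prop:main}
There is a number $P_0\in J$, depending continuously on the parameters, with
\begin{equation} \label{eq:P0}
e^{\lo P_0}=\frac{n\eps}{\ell}\bigl(1+O(1/\ell)\bigr),
\end{equation}
such that the following estimates hold for $P\in J$ and $\sigma\in\cB$:
\begin{align}
\|S-1+A\sin\omega(P+\cdot)\|&\le CA\ell/\tau, \label{eq:S0}\\
\|\partial_PS+A\omega\cos\omega(P+\cdot)\|&\le CA\ell/\tau^2, \label{eq:S1}\\
\|D_\sigma S\|+\|n\partial_nS\|&\le CA\ell/\tau, \label{eq:S2}
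\end{align}
and
\begin{gather}
G=\lo(P-P_0)-\log\sigma(0)+O\bigl(\|\sigma-1\|/\ell+\eps A\bigr), \label{eq:G0}\\
D_\sigma G\,\eta=-\frac{\eta(0)}{\sigma(0)}+O(\|\eta\|/\ell),\qquad n\partial_nG=-1+O(1/\ell). \label{eq:G1}
\end{gather}
\end{proposition}

In particular $\|S-1\|\le8A$. By definition we also have
\begin{equation} \label{eq:GP}
\partial_PG=\lo\,S(P,\sigma)(0)\ge0.9\,\lo .
\end{equation}

\begin{lemma} \label{lem:shape}
Let $\sigma\in\cB$. There is $q\in(\tau,\tau+3)$ such that $y_\sigma>1$ on $(0,q)$ and $y_\sigma<1$ on $(q,3\tau/2]$. Moreover, $y_\sigma\le1-\eps$ on $[3\tau/2,\min J]$.
\end{lemma}

These two results allow us to remove the cut-off.

\begin{lemma} \label{lem:equiv}
\begin{enumerate}
\item[(a)] Suppose that $G(P,\sigma)=0$. Then $y_\sigma$ solves (\ref{eq:y}) on $[\tau/2,P+\tau/2]$, it is smaller than $1$ on $(q,P)$, and $y_\sigma(P+\cdot)=\phi_{S(P,\sigma)}$ on $[-\tau/2,\tau/2]$.
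\item[(b)] Suppose that $G(P_j,\sigma_j)=0$ and $\sigma_{j+1}=S(P_j,\sigma_j)$ for all $j\in\mathbb{Z}/k\mathbb{Z}$. Then (\ref{eq:y}) has a periodic solution whose successive upward crossings of $1$ are separated by the times $P_1,\dots,P_k$, and whose consecutive crossings of $1$ are more than $\tau$ apart. In particular, a solution of (\ref{eq:fp}) gives a SOPS with period $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:GP}), $y_\sigma(t)\le e^{-0.9\lo(P-t)}$ for $\min J\le t\le P$. Together with Lemma~\ref{lem:shape}, this shows that $y_\sigma<1$ on $(q,P)$ and that $y_\sigma<1-\eps/3$ on $[3\tau/2,P-\tau/2]$. So (\ref{eq:cut}) coincides with (\ref{eq:y}) up to the time $P+\tau/2$. The last claim in (a) follows from $y_\sigma(P)=1$ and the definition of $S$. For (b), concatenate the functions $y_{\sigma_j}$, which overlap on intervals of length $\tau$, and note that $q>\tau$ and $P_j-q>\tau$.
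\end{proof}

\section{Continuation in the period} \label{sec:cont}

By Proposition~\ref{prop:main}, $S(P,\cdot)$ maps $\cB$ into its interior and is a contraction, uniformly in $P\in J$. The uniform contraction principle \cite{CH} gives a unique fixed point $\sigma_P$, which is a $C^1$ function of $P$ and $n$. Define
\[ H(P)=G(P,\sigma_P). \]
By Lemma~\ref{lem:equiv}, every zero of $H$ is the period of a SOPS.

\begin{lemma} \label{lem:H}
For $P\in J$,
\begin{align}
H(P)&=\lo(P-P_0)-\log(1-A\sin\omega P)+O(A/\ell), \label{eq:H0}\\
\partial_PH&=\lo+\frac{A\omega\cos\omega P}{1-A\sin\omega P}+O(A\omega/\ell), \label{eq:H1}\\
n\partial_nH&=-1+O(1/\ell). \label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq:S0}), $\sigma_P(0)=1-A\sin\omega P+O(A\ell/\tau)$ and $\|\sigma_P-1\|\le8A$. So (\ref{eq:H0}) follows from (\ref{eq:G0}). Differentiating $\sigma_P=S(P,\sigma_P)$ and using (\ref{eq:S1}) and (\ref{eq:S2}), we get
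\[ \|\partial_P\sigma_P+A\omega\cos\omega(P+\cdot)\|\le CA\ell/\tau^2,\qquad\|n\partial_n\sigma_P\|\le CA\ell/\tau . \]
Now (\ref{eq:H1}) and (\ref{eq:H2}) follow from (\ref{eq:G1}), (\ref{eq:GP}) and the chain rule.
\end{proof}

We write $A_0=A(P_0)$. By (\ref{eq:A}) and (\ref{eq:P0}),
\begin{equation} \label{eq:A0}
A_0\omega/\lo=L\bigl(1+O(1/\ell)\bigr),\qquad A_0\le2\cdot10^{-6}.
\end{equation}

\section{The proofs of Theorems~\ref{thm:many}, \ref{thm:stable} and~\ref{thm:folds}} \label{sec:proof}

The proofs have two parts. In Sections~\ref{sec:collapse} and~\ref{sec:recovery} we follow $y=y_\sigma$ through the collapse and the recovery, and we establish Proposition~\ref{prop:main} and Lemma~\ref{lem:shape}. In the remaining subsections we deduce the theorems.

Derivatives with respect to $\sigma$ and $n$ are estimated together. A dot denotes one of the following two operations, to each of which we attach a function $\eta$.
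\begin{enumerate}
\item[(i)] The derivative with respect to $\sigma$ in a direction $\eta$ with $\|\eta\|\le1$.
\item[(ii)] The derivative $n\partial_n$, with $\eps$, $\tau$ and $\sigma$ fixed. In this case we set $\eta=\sigma$.
\end{enumerate}
In both cases we put $h=\eta(0)/\sigma(0)$. Note that $X$, $\lo$ and $\phi_\sigma$ do not depend on $n$.

\subsection{The analytic bounds for the collapse} \label{sec:collapse}

For $|s|\le\tau/2$, write $\phi=\phi_\sigma$ and
\[ g(s)=f(\phi(s)),\qquad z(s)=y(\tau+s),\qquad I(s)=f(z(s)). \]
Then $z'=-z+g$ and $z(-\tau/2)=\phi(\tau/2)$. The function $I$ is the pulse described in Section~\ref{sec:intro}. We set $m=\int I$, where integrals without limits are taken over $[-\tau/2,\tau/2]$. With $a=n\lo\in[2.99,5]$ we have $\phi(s)^n=\exp(a\int_0^s\sigma)$ and $a\sigma\ge1.49$.

\begin{lemma} \label{lem:collapse}
Let $\sigma\in\cB$.
\begin{enumerate}
\item[(a)] We have $1+\eps/20\le z\le b$ on $[-\tau/2,0]$, $z'(s)\le-\eps e^{-s}/20$ on $[0,\tau/2]$, and $z\le1-\eps/2$ on $[3,\tau/2]$.
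\item[(b)] We have $m=\ell/(a\sigma(0))+O(1)$ and $\int|s|I\le C\ell^2$, and $z(\tau/2)$ is negligible.
\item[(c)] We have $\dot m=-hm+O(1)$ and $\int(\ell+|s|)|\dot I|\le C\ell^2$, and $\dot z(\tau/2)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the identity
\[ g-1=\frac{b(\phi-1)+\eps(1-\phi^n)}{1+\eps\phi^n}. \]
For $s\le0$ the numerator is at least $\eps\bigl(1-e^{-|s|}-3b|s|/(2\tau)\bigr)$. The bracket is concave in $|s|$, vanishes at $0$, and exceeds $1/5$ at $|s|=1$ and at $|s|=\tau/2$. Hence $g\ge1$ on $[-\tau/2,0]$ and $g\ge1+\eps/6$ on $[-\tau/2,-1]$. Since $1+\eps/6\le\phi(\tau/2)\le b$ and $g\le b$, we get $1+\eps/(6e)\le z\le b$ on $[-\tau/2,0]$.

For $s\ge0$ the function $g$ decreases, and $g(0)=1$. So $z'(0)\le-\eps/20$ and $(e^sz')'=e^sg'\le0$, which gives the second claim. The identity above also gives $g(1)\le1-\eps$. Hence $z(s)\le1-\eps+2\eps e^{1-s}$ for $s\ge1$, which gives the third claim.

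(b) Let $s_0>0$ be defined by $\eps\phi(s_0)^n=1$, that is, by $a\int_0^{s_0}\sigma=\ell$. Since $|\sigma'|\le1/(2\tau)$,
\[ s_0=\frac{\ell}{a\sigma(0)}+O(\ell^2/\tau). \]
We have $g=b\phi/(1+\exp(a\int_{s_0}^s\sigma))$ and $b\phi=1+O(\eps)$. Therefore
\[ |g-1|\le C\eps+e^{-1.4(s_0-s)}\ \text{ on }[0,s_0],\qquad g\le Ce^{-1.4(s-s_0)}\ \text{ on }[s_0,\tau/2]. \]
It follows that $\int_0^{\tau/2}g=s_0+O(1)$ and that
\begin{equation} \label{eq:decay}
g(s)+z(s)+|z'(s)|\le C\min\{1,e^{-(s-s_0)}\}\qquad(s\ge0).
\end{equation}
In particular $z(\tau/2)$ is negligible. Integrating the equation for $z$ gives $\int_0^{\tau/2}z=s_0+O(1)$.

By (a) and $n\eps\ge3\tau$, the quantities $f(z)$ and $f'(z)$ are negligible on $[-\tau/2,0]$, while $f(z)-bz$ and $f'(z)-b$ are negligible on $[3,\tau/2]$. Since $0\le I\le b$ on $[0,3]$, (b) follows.

(c) Put $\vartheta(s)=\sigma(s)^{-1}\int_0^s\eta$. Then
\[ |\vartheta(s)|\le C|s|,\qquad\vartheta'(s)=h+O(|s|/\tau). \]
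In case (i) we have $\dot f=0$ and $\dot\phi=\vartheta\phi'$, so $\dot g=\vartheta g'$. In case (ii) we have $\dot f(y)=(yf'(y)-f(y))\log y$, so $\dot g=\vartheta g'-g\log\phi$. Thus the variation of $g$ is essentially a change of time. We subtract the same change of time from $\dot z$ and set
\[ v=\dot z-\vartheta z'. \]
From $z''+z'=g'$ we get $v'+v=\dot g-\vartheta g'-\vartheta'z'$, and hence
\begin{equation} \label{eq:v}
|v'+v|\le C|z'|+C\lo|s|g .
\end{equation}
On $[-\tau/2,3]$ both $g$ and $z$ are $1+O(\eps)$, so the right side of (\ref{eq:v}) is $O(\eps)$ there. Also $v(-\tau/2)=O(\tau\eps)$. Therefore $v$ is bounded on $[-\tau/2,0]$, and $|v|\le C\eps$ on $[0,3]$.

Let $w(s)=1+|s|/\ell$. Since $z$ decreases on $[0,\tau/2]$, integration by parts and (\ref{eq:decay}) give
\begin{equation} \label{eq:moments}
\int_0^{\tau/2}s^j|z'|\le C\ell^j\qquad(j=0,1,2).
\end{equation}
By (\ref{eq:decay}), (\ref{eq:v}) and (\ref{eq:moments}), we have $\int_0^{\tau/2}w|v|\le C$. By (\ref{eq:decay}) and (\ref{eq:v}), $v(\tau/2)$ is negligible, and hence so is $\dot z(\tau/2)$.

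Now write
\[ \dot I=\vartheta I'+R,\qquad R=f'(z)v+\dot f(z). \]
We claim that $\int w|R|\le C$. On $[-\tau/2,0]$ the function $R$ is negligible, and on $[3,\tau/2]$ the function $R-bv$ is negligible. On $[0,3]$ the factor $f'(z)$ can be large. There, however, $|v|+|\log z|\le C\eps\le C|z'|$ by (a), so
\[ |R|\le C(|I'|+|z'|). \]
Since $f$ is unimodal and $z$ is monotone on $[0,3]$, we have $\int_0^3|I'|\le2b$. This proves the claim.

Finally, $I'$ is negligible on $[-\tau/2,0]$ and $|I'|\le2|z'|$ on $[3,\tau/2]$. So (\ref{eq:moments}) gives $\int w|\vartheta I'|\le C\ell$. An integration by parts, whose boundary terms are negligible, gives
\[ \int\vartheta I'=-\int\vartheta'I+O(1)=-hm+O(1). \qedhere \]
\end{proof}

\subsection{The analytic bounds for the recovery} \label{sec:recovery}

On $[3\tau/2,5\tau/2]$ we have $y'(t)=-y(t)+I(t-2\tau)$. By variation of constants, $y=Y+E$ for $t\ge3\tau/2$, where
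\begin{align*}
Y(t)&=\int X(t-2\tau-s)I(s)\,ds,\\
E(t)&=X(t-3\tau/2)\,z(\tau/2)-\int_{5\tau/2}^{t}X(t-t')N(y(t'-\tau))\,dt',
\end{align*}
and the last integral is absent if $t<5\tau/2$.

Let $t\le\max J+\tau$. Then $t\le2\tau^4$ and $0\le X\le C\tau$, so $E$ is negligible. Differentiate the formula for $E$ and substitute $\dot y=\dot Y+\dot E$. Since $|\dot Y|\le C\tau\ell$, we find that $\sup|\dot E|$ is at most a negligible quantity times $1+\sup|\dot E|$. So $\dot E$ is negligible too. For $t>5\tau/2$ we have
\[ E'(t)=-E(t)+bE(t-\tau)-N(y(t-\tau)). \]
Differentiating this relation and (\ref{eq:cut}) repeatedly, we see that the first three time derivatives of $E$ and of $\dot E$ are negligible for $t\ge6\tau$.

Next, put
\[ M=\int e^{-\lo s}I(s)\,ds,\qquad\nu(s)=\frac{e^{-\lo s}I(s)}{M},\qquad\gamma(\sigma)=d_0e^{-2\lo\tau}M . \]
Then
\begin{equation} \label{eq:Y}
Y(t)=\gamma e^{\lo t}\bigl(1+r(t)\bigr),\qquad r(t)=\int\varrho(t-2\tau-s)\nu(s)\,ds .
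\end{equation}
By Lemma~\ref{lem:collapse}, $M-m$ and $\dot M-\dot m$ are $O(\lo\ell^2)$. Hence
\begin{equation} \label{eq:gamma}
\gamma(\sigma)=\frac{\ell}{n\eps\,\sigma(0)}\bigl(1+O(1/\ell)\bigr),\qquad\frac{\dot\gamma}{\gamma}=-h+O(1/\ell),
\end{equation}
and
\begin{equation} \label{eq:nu}
\int\nu=1,\qquad\int\dot\nu=0,\qquad\int|s|\bigl(\nu+|\dot\nu|\bigr)\le C\ell .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
The first statement follows from $\phi>1$ on $(0,\tau/2]$ and from Lemma~\ref{lem:collapse}(a). For the second we consider three ranges of time.

Since $0\le I\le b$ and $\int I=m\le0.68\,\ell$, on $[3\tau/2,5\tau/2]$ we have
\[ y\le z(\tau/2)+b\int_0^{m/b}e^{-s}ds\le1-\eps^{0.7}. \]
By (\ref{eq:cut}) and $N\ge0$, the maximum of $y$ grows at most by the factor $b$ from one interval of length $\tau$ to the next. So for $3\tau/2\le t\le\ell^3\tau$ we have $y\le(1-\eps^{0.7})b^{\ell^3}<1-\eps$.

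For $\ell^3\tau\le t\le\tau^3$, Lemma~\ref{lem:linear}(a) gives $Y\le Cm\ell^{-3/2}\le C\ell^{-1/2}$.

For $\tau^3\le t\le\min J$, Lemma~\ref{lem:linear}(b) and $\delta>\lo$ give
\[ Y\le\gamma e^{\lo t}(1+Ce^{-\delta t})\le\gamma\tau/\ell+C\gamma\le\tfrac23+o(1), \]
where we used (\ref{eq:gamma}). Since $E$ is negligible, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $t$ be within distance $\tau$ of $J$, and let $0\le j\le3$. By (\ref{eq:Abound}), $\tau^{-5}/C\le e^{-\delta t}\le C\tau^{-2}$. By Lemma~\ref{lem:linear}(b), for $|s|\le\tau/2$,
\[ |\varrho^{(j)}(t-2\tau-s)-\varrho^{(j)}(t-2\tau)|\le C|s|\tau^{-j-1}e^{-\delta t}. \]
Combining this with (\ref{eq:nu}), with Lemma~\ref{lem:linear}(b) and with $e^{-2\mu\tau}=1+O(1/\tau)$, we obtain
\begin{equation} \label{eq:r}
r^{(j)}(t)=2\re\bigl[(i\omega)^je^{\mu t}\bigr]+O(\ell\tau^{-j-1}e^{-\delta t}),\qquad\dot r^{(j)}(t)=O(\ell\tau^{-j-1}e^{-\delta t}).
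\end{equation}
Write
\[ \log y(t)=\log\gamma+\lo t+u(t),\qquad u=\log\bigl(1+r+\gamma^{-1}e^{-\lo t}E\bigr). \]
The terms containing $E$ are negligible, and the nonlinear terms in $r$ carry an extra factor $e^{-\delta t}\le C\tau^{-2}$. So (\ref{eq:r}) also holds with $u$ in place of $r$.

We have $S(P,\sigma)(s)=1+u'(P+s)/\lo$, and $A(P+s)=A(P)(1+O(\tau^{-2}))$ for $|s|\le\tau/2$. Hence (\ref{eq:r}) for $u$, with $j=1,2,3$, gives (\ref{eq:S0}), (\ref{eq:S1}) and (\ref{eq:S2}).

Define $P_0$ by $\gamma(1)e^{\lo P_0}=1$. It depends continuously on the parameters. By (\ref{eq:gamma}) it satisfies (\ref{eq:P0}), so it lies in $J$. Then
\[ G(P,\sigma)=\lo(P-P_0)+\log\frac{\gamma(\sigma)}{\gamma(1)}+u(P). \]
Integrating the second formula in (\ref{eq:gamma}) along the segment from $1$ to $\sigma$ gives
\[ \log\frac{\gamma(\sigma)}{\gamma(1)}=-\log\sigma(0)+O(\|\sigma-1\|/\ell). \]
Since $|u(P)|\le Ce^{-\delta P}\le C\eps A$, this proves (\ref{eq:G0}). Finally, $\dot G=\dot\gamma/\gamma+\dot u(P)=-h+O(1/\ell)$, which is (\ref{eq:G1}).
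\end{proof}

\subsection{The proof of Theorem~\ref{thm:many}: many SOPS} \label{sec:many}

Let $J_0=\{P:\lo|P-P_0|\le0.9A_0\}$. By (\ref{eq:P0}) and (\ref{eq:A0}), we have $J_0\subset J$ and $|A/A_0-1|\le10^{-4}$ on $J_0$. Consider the intervals
\[ W_i=\Bigl[\bigl(i-\tfrac12\bigr)\frac\pi\omega,\ \bigl(i+\tfrac12\bigr)\frac\pi\omega\Bigr],\qquad i\in\mathbb{Z}. \]
By (\ref{eq:A0}), the number of them that are contained in $J_0$ is at least
\[ \frac{1.8A_0\omega}{\pi\lo}-2\ge\frac L2-2 . \]
For $P,P'\in J_0$ and $\sigma\in\cB$, the estimates (\ref{eq:S0}) and (\ref{eq:G0}) give
\begin{equation} \label{eq:sign}
\bigl|G(P',S(P,\sigma))-\lo(P'-P_0)-A_0\sin\omega P\bigr|\le A_0/20 .
\end{equation}
At the two endpoints of $W_i$, $\sin\omega P$ takes the values $1$ and $-1$. At such a point $P$, the number $G(P',S(P,\sigma))$ is therefore nonzero and has the sign of $\sin\omega P$, whatever $P'$ and $\sigma$ are. Taking $P'=P$ and $\sigma=\sigma_P$, we see that $H$ has a zero in the interior of each $W_i\subset J_0$. This gives at least $L/2-2$ SOPS with different periods.

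Now let $n$ be large, and consider the open set
\[ 2<\tau^3/n<2.3,\qquad7<\eps\tau^2<10 . \]
There $3<n\eps/\tau<5$. By (\ref{eq:Lpower}) and $7<\pi^2<10$, the product $\eps L$ tends to $0$ on the side $\eps\tau^2=7$ and to $\infty$ on the side $\eps\tau^2=10$. So the open subset where $10^{-6}<\eps L<10^{-5}$ is not empty. On it the parameters are admissible, and $L\ge10^{-7}\tau^2\ge10^{-7}n^{2/3}$. \qed

\begin{remark} \label{rem:words}
{\em The same argument gives periodic solutions with several oscillations in each period. Choose any intervals $W_{i_1},\dots,W_{i_k}$ contained in $J_0$. For $P_j\in W_{i_j}$, the cyclic system $\sigma_{j+1}=S(P_j,\sigma_j)$ has a unique solution in $\cB^k$ by (\ref{eq:S2}), and this solution depends continuously on $(P_1,\dots,P_k)$. By (\ref{eq:sign}), $G(P_{j+1},\sigma_{j+1})$ has opposite signs on the two faces of the box $\prod_jW_{i_j}$ on which $P_j$ is an endpoint. By the Poincar\'e--Miranda theorem these $k$ functions have a common zero in the interior of the box, and Lemma~\ref{lem:equiv}(b) applies. If $L\ge8$ there are at least two intervals to choose from. We then get infinitely many periodic solutions that are slowly oscillating in the sense of \cite{LR}.}
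\end{remark}

\subsection{The proof of Theorem~\ref{thm:stable}: two stable SOPS} \label{sec:stable}

We first choose the parameters. Let $n$ be large, and let $\tau^3/n\in[1,1.5]$ and $\kappa=\eps\tau^2\in[4.6,4.99]$. Then $3<n\eps/\tau<5$ and $\eps L=o(1)$, so the parameters are admissible. By (\ref{eq:Lpower}) and $4.6<\pi^2/2<4.99$, $L$ tends to $0$ for $\kappa=4.6$ and to $\infty$ for $\kappa=4.99$. For fixed $n$ and $\tau$, (\ref{eq:L}) gives
\[ \partial_\kappa\log L=\frac{2\pi^2}{\kappa^2}\log\frac{n\eps}{\ell}+O(1)>0 . \]
So the equation $L=\pi/2$ defines a continuous function $\kappa(\tau)=\pi^2/2+o(1)$. Along its graph $\omega P_0$ is continuous, and by (\ref{eq:P0})
\[ \omega P_0=\frac{2\pi}{\eps}\log\tau\,(1+o(1))=\frac4\pi\tau^2\log\tau\,(1+o(1)). \]
Hence $\omega P_0$ varies by much more than $2\pi$ as $\tau^3/n$ runs through $(1,1.5)$. Therefore the open set of $(b,\tau)$ in this range where
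\begin{equation} \label{eq:tuned}
|L-\pi/2|<1/\ell,\qquad\operatorname{dist}(\omega P_0,\pi+2\pi\mathbb{Z})<1/\ell
\end{equation}
is not empty. Take parameters in this set.

Put $\theta=\omega(P-P_0)$. For $|\theta|\le\pi$ we have $A=O(\eps)$ and $A\omega/\lo=\pi/2+O(1/\ell)$, so (\ref{eq:H0}) becomes
\[ \frac{\omega}{\lo}H(P)=\theta-\frac\pi2\sin\theta+O(1/\ell). \]
The function $\theta-\frac\pi2\sin\theta$ has simple zeros at $0$ and $\pm\pi/2$. Hence there are three SOPS, with $\theta=O(1/\ell)$ and $\theta=\pm\pi/2+O(1/\ell)$.

Let $P$ be the period of one of the last two, so that $\cos\omega P=O(1/\ell)$. By (\ref{eq:GP}), the equation $G=0$ defines a $C^1$ function $P(\sigma)$ near $\sigma_P$. By Lemma~\ref{lem:equiv}(a), the map $\Pi(\sigma)=S(P(\sigma),\sigma)$ is the Poincar\'e map of (\ref{eq:y}) on the section $\{\phi(0)=1\}$, written in the coordinate $\sigma$. By Proposition~\ref{prop:main} and (\ref{eq:GP}), its derivative at $\sigma_P$ is
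\[ D\Pi\,\eta=D_\sigma S\,\eta-\frac{D_\sigma G\,\eta}{\partial_PG}\,\partial_PS=-\frac\pi2\,\eta(0)\cos\omega(P+\cdot)+O(\|\eta\|/\ell). \]
Applying this formula twice and using $\cos\omega P=O(1/\ell)$, we get $\|(D\Pi)^2\|\le C/\ell$.

The nontrivial Floquet multipliers are the nonzero eigenvalues of the derivative of the Poincar\'e map in the phase space $C[-\tau/2,\tau/2]$. If they all lie inside the unit circle, the orbit is orbitally exponentially stable \cite[Chapter XIV]{DGVW}. Since $P>3\tau$, every corresponding eigenfunction is of class $C^2$. It also vanishes at $0$, so it has the form $\lo\phi_{\sigma_P}(s)\int_0^s\eta$ with $\eta$ of class $C^1$, and $\eta$ is an eigenvector of $D\Pi$. Thus all nontrivial multipliers are $O(\ell^{-1/2})$, and both SOPS are stable. \qed

\subsection{The proof of Theorem~\ref{thm:folds}: many folds} \label{sec:folds}

Let $\eps=\kappa/\tau^2$, and let $n\eps/\tau$ range over $[3,5]$. By (\ref{eq:Lpower}), $L\to\infty$ and $\eps L\to0$ uniformly as $\tau\to\infty$. So the parameters are admissible, and by (\ref{eq:A}) we have $A\to0$ and $A\omega/\lo\to\infty$ uniformly on $J$. The interval $J$ does not depend on $n$. By (\ref{eq:P0}) and (\ref{eq:H0}),
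\[ H=\log\frac{\ell e^{\lo P}}{\tau}-\log\frac{n\eps}{\tau}+o(1), \]
and $\partial_nH<0$ by (\ref{eq:H2}). Hence for each $P$ in
\[ J_1=\{P:\ 3.5\le\ell e^{\lo P}/\tau\le4.5\} \]
the equation $H=0$ has exactly one solution $n(P)$ in the given range. By the implicit function theorem, this solution and the corresponding SOPS are $C^1$ functions of $P$, and $n'(P)$ has the sign of $\partial_PH$. By (\ref{eq:H1}), this sign is $(-1)^i$ at $P=i\pi/\omega$. The number of such points in $J_1$ is
\[ \frac{\omega}{\pi\lo}\log\frac97+O(1)=\frac{2\log(9/7)+o(1)}{\eps}. \]
Since $2\log(9/7)>1/2$, the derivative $n'$ changes sign at least $1/(3\eps)=\tau^2/(3\kappa)$ times. \qed

\section{Future Work} \label{sec:future}

Our results are asymptotic. We have not made the lower bounds on $\tau$ and $n$ explicit, and the theorems say nothing about the classical values $b=2$, $n\approx10$. The folds found numerically in \cite{DH} are natural candidates for validated continuation.

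The constant $\pi^2/2$ is a sharp threshold for the solutions constructed here. If $\eps\tau^2$ stays below a constant smaller than $\pi^2/2$, then $L\to0$. In that case $H$ is increasing on $J$ by (\ref{eq:H1}), and (\ref{eq:fp}) has exactly one solution. We do not know whether (\ref{eq:mg}) then has a unique SOPS, since there could be others whose segments at the upward crossing are not of the form $\phi_\sigma$ with $\sigma\in\cB$.

Finally, we have shown that the number of SOPS is unbounded, but we have obtained only two stable ones. Whether the number of stable SOPS of (\ref{eq:mg}) is bounded remains open.

\end{document}
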